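\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}\def\fc{\mathfrak{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A Ferrero--Washington theorem for the Shintani cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove vanishing theorems for the $\mu$-invariants of $p$-adic zeta functions obtained from the Shintani cocycle. For a fixed cone and a fixed test function of the right parity, the norm forms with positive $\mu$-invariant lie on finitely many hyperplanes. As an application, we show that in every degree the principal partial zeta functions of a family of totally real orders have $\mu=0$ outside a hypersurface in the parameters. In degree two there are only finitely many exceptions. We do not prove Iwasawa's conjecture for a prescribed character.
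\end{abstract}
\tableofcontents

\section{Introduction}
This paper studies the reduction modulo an odd prime $p$ of the $p$-adic zeta functions produced by Shintani's method. The basic objects are the series
\[
 \zeta(f,C,N;s)=\sum_{v\in C\cap\Z^n}\frac{f(v)}{N(v)^s},\qquad \Re(s)\gg0,
\]
where $C$ is a rational simplicial cone, $f$ is periodic, and $N$ is the norm form of a totally real field of degree $n$. Steele \cite{St} gave a condition on $f$ and $C$ under which the values at negative integers are moments of a $p$-adic measure. He used it to recover the $p$-adic partial zeta functions of Barsky \cite{Bar}, Cassou-Nogu\`es \cite{CN} and Deligne--Ribet \cite{DR}. Each such function consists of $p-1$ Iwasawa series, its \emph{branches}, and a branch has $\mu=0$ if it is not divisible by $p$. For Dirichlet $L$-functions, $\mu=0$ is the theorem of Ferrero and Washington \cite{FW}. For the $L$-functions of totally real fields it is the analytic form of a conjecture of Iwasawa, and is open in general.

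Sinnott \cite{Si} deduced the Ferrero--Washington theorem from the fact that the relevant measure on $\Z_p$ is given by a rational function. The measure attached to $(f,C)$ is also rational, but it lives on $\Z_p^n$. To obtain a zeta function one pushes it forward along the nonlinear map $N$, and Sinnott's argument does not control the cancellation in the fibres. Our contribution is to fix the cone and vary $N$. A form of degree $n$ is linear in the monomials of degree $n$, so all the push-forwards are \emph{linear} projections of one measure on a larger space. Sinnott's method shows that this measure is nonzero modulo $p$. A theorem of Baba\u{\i}cev and Monsky then confines its vanishing projections to finitely many hyperplanes (Theorem \ref{T:cones}).

Next we apply this to totally real fields. For even integers $a_1<\dots<a_n$ with gaps at least $4$, consider the order of Ankeny--Brauer--Chowla type \cite{ABC}
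\[
 \cO_a=\Z[X]\big/\big((X-a_1)\cdots(X-a_n)+(-1)^n\big).
\]
The Shintani cocycle expresses the zeta function of its principal class by $(n-1)!$ cones, and in suitable coordinates only the norm forms vary with $a$. Our main result, Theorem \ref{T:main}, gives for every $n\ge2$ and every odd $p$ a nonzero polynomial $R$ such that this $p$-adic zeta function has $\mu=0$ on every branch of the right parity whenever $R(a)\ne0$. For $n=2$ the conclusion holds for all but finitely many of the orders $\Z[\varepsilon]$, where $\varepsilon$ is a real quadratic unit of norm one and even trace.

This falls short of Iwasawa's conjecture. We do not determine the exceptional set, so the theorem does not decide any given field. It also concerns partial zeta functions. For a maximal order with narrow class number prime to $p$, it yields on each of these branches \emph{some} class character with $\mu=0$ (Corollary \ref{C:characters}). A prescribed character would require a sum over all ideal classes, and then the number of cones is no longer bounded.

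The closest earlier work is that of Sinnott, whose argument we carry over to cones in \S3. The linear statement in \S4.1 is due to Baba\u{\i}cev \cite{Bab} and Monsky \cite{Mo}, who used it to vary the $\Z_p$-extension of a fixed field. Here it serves to vary the field while keeping the cyclotomic direction. Vanishing theorems in other directions are due to Gillard \cite{Gi} and Hida \cite{Hida}. The cocycle of \S5 is the variant of Hill's cocycle \cite{Hill} studied by Charollois, Dasgupta and Greenberg \cite{CDG}. The use of one cone for a whole family of real quadratic fields is familiar from Bir\'o's work on class number one \cite{Bi}.

\section{Notation and Definitions}
Throughout, $p$ is an odd prime, $\F$ is an algebraic closure of $\F_p$, and $W\subset\Z_p^\times$ is the group of $(p-1)$-st roots of unity.

A \emph{measure} on a profinite set is a finitely additive function on its compact open subsets, with values in $A=\Z_p$ or $A=\F$. We write $\nu|_U$ for restriction, $\phi_*\nu$ for push-forward, and $\bar\nu$ for reduction modulo $p$.

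If $M$ is a free $\Z_p$-module with basis $b_1,\dots,b_r$, the measures on $M$ form a ring $A[[M]]$ under convolution. Write $q^v$ for the Dirac measure at $v$. The Amice transform identifies $A[[M]]$ with the power series ring in the variables $q^{b_j}-1$. In particular it is a domain. It contains the group ring $A[M]$, because distinct Dirac measures are linearly independent.

Let $\nu$ be a $\Z_p$-valued measure on $\Z_p^\times$ and let $i\in\Z/(p-1)$. Write $y\in\Z_p^\times$ as $\omega(y)(1+p)^{\ell(y)}$ with $\omega(y)\in W$. The \emph{$i$-th branch} of $\nu$ is
\[
 A_i(T)=\int\omega(y)^i(1+T)^{\ell(y)}\,d\nu(y)\in\Z_p[[T]].
\]
Thus $A_i((1+p)^k-1)=\int y^k\,d\nu$ for $k\equiv i\pmod{p-1}$. We write $\mu_i(\nu)=0$ if $p\nmid A_i$.

On the measures on any $M$, define the operator
\[
 e_i=\sum_{\eta\in W}\eta^{-i}\,\eta_*.
\]
It commutes with push-forward along linear maps.

\begin{lem}\label{L:branch}
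We have $\mu_i(\nu)=0$ if and only if $e_i\bar\nu\neq0$.
\end{lem}
\begin{proof}
The measure $e_i\bar\nu$ is an eigenvector for $W$, so it vanishes if and only if it vanishes on $1+p\Z_p$. There it is $U\mapsto\sum_\eta\eta^i\bar\nu(\eta U)$, whose Amice transform in the coordinate $\ell$ is $A_i\bmod p$.
\end{proof}

\section{Sinnott's method}
\subsection{Measures from cones}
Let $L$ be a lattice in an $n$-dimensional $\Q$-vector space $V$, and put $L_p=L\otimes\Z_p$. A \emph{test function} will mean a function $f:L/dL\to\Z$ with $p\nmid d$. For linearly independent $v_1,\dots,v_r\in L$, let $C=C^o(v_1,\dots,v_r)$ be the set of their positive real linear combinations. We use the vanishing hypothesis of \cite{St} in the following form.

\begin{defn}
The pair $(f,C)$ satisfies the \emph{vanishing hypothesis} if $\sum_{c=0}^{d-1}f(x+cv_j)=0$ for all $x\in L$ and all $j$.
\end{defn}

Choose positive integer multiples $w_j\in dL$ of the $v_j$, and put
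\[
 D=\prod_j(1-q^{w_j}),\qquad \cP=L\cap\sum_j(0,1]\,w_j .
\]
The formal series $\sum_{v\in C\cap L}f(v)q^v$ represents the fraction
\[
 \nu_{f,C}=D^{-1}\sum_{v\in\cP}f(v)q^v,
\]
which does not depend on the choice of the $w_j$. We recall why it is a measure.

\begin{prop}[cf.\ \cite{CN,St}]\label{P:measure}
Under the vanishing hypothesis, $\nu_{f,C}\in\Z_p[[L_p]]$. If $U$ is a coset of $p^mL_p$ and all $w_j$ lie in $dp^mL$, then
\begin{equation}\label{E:restriction}
 D\cdot\nu_{f,C}|_U=\sum_{v\in\cP\cap U}f(v)q^v .
\end{equation}
\end{prop}
\begin{proof}
Take $w_j=dv_j$ and split the numerator according to the cosets of $\sum\Z v_j$. Each piece is a monomial times a polynomial in $q^{v_1},\dots,q^{v_r}$. By hypothesis this polynomial vanishes when any one variable is $1$, so it is divisible by $\prod(1-q^{v_j})$. Each quotient $(1-q^{dv_j})/(1-q^{v_j})$ has total mass $d$, and is therefore a unit. This proves the first claim. The second holds because restriction to $U$ is $\Z_p[[p^mL_p]]$-linear.
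\end{proof}

The same proof shows that $\nu_{f,C}$ is supported on the $\Q_p$-span of the $v_j$. Its moments are given by Shintani's formula.

\begin{thm}[\cite{Sh,CN}; see {\cite[\S4.3]{St}}]\label{T:moments}
Assume the vanishing hypothesis. Let $N$ be a rational form on $V$ which is a product of $n$ independent real linear forms, all positive on the $v_j$. Then, for $U\subset L_p$ compact open and $k\ge0$, the integral $\int_UN^k\,d\nu_{f,C}$ is the value at $s=-k$ of the analytic continuation of $\sum_{v\in C\cap L\cap U}f(v)N(v)^{-s}$.
\end{thm}

\subsection{Teichm\"uller twists}
In this subsection $C$ has dimension $n$, the vanishing hypothesis holds, and $\nu=\nu_{f,C}$.

\begin{prop}\label{P:Sinnott}
Let $\Delta\subset\GL(L_p)$ be a finite group containing $-1$, such that $\eta V\cap V=0$ for all $\eta\in\Delta\setminus\{\pm1\}$. Let $\theta:\Delta\to\F^\times$ be a character, and suppose that
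\[
 g(v)=f(v)+(-1)^n\theta(-1)f(-v)
\]
is not identically zero modulo $p$. Then $\sum_{\eta\in\Delta}\theta(\eta)\eta_*\bar\nu$ has nonzero restriction to every nonempty compact open subset of $L_p$.
\end{prop}
\begin{proof}
It suffices to treat a coset $U$ of $p^mL_p$. Choose $w_j\in dp^mL$, and put $\nu'=\bar\nu+\theta(-1)(-1)_*\bar\nu$. Let $w=\sum w_j$ and $\cP'=w-\cP=L\cap\sum_j[0,1)w_j$. Since $(-1)_*D=(-1)^nq^{-w}D$, equation (\ref{E:restriction}) for $U$ and for $-U$ gives
\[
 D\cdot\nu'|_U=P_1:=\sum_{v\in\cP\cap U}f(v)q^v+(-1)^n\theta(-1)\sum_{v\in\cP'\cap U}f(-v)q^v .
\]
Expand $P_1/D$ using geometric series in the $q^{w_j}$. At a point $v\in C\cap L\cap U$ the coefficient is $g(v)$. Since $g$ is nonzero and has period prime to $p$, the Chinese remainder theorem shows that infinitely many of these coefficients are nonzero.

Now suppose that the restriction in the proposition vanishes. Let $\eta$ run over representatives of $\Delta/\{\pm1\}$, including $1$, and let $\Lambda=\sum_\eta\eta L$, a free abelian group of finite rank. The preceding computation for the cosets $\eta^{-1}U$ gives a relation
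\[
 \frac{P_1}{D}+\sum_{\eta\ne1}\frac{P_\eta}{\eta_*D}=0,\qquad P_\eta\in\F[\Lambda].
\]
As $\F[\Lambda]$ embeds in $\F[[L_p]]$, this holds in the fraction field of the factorial ring $\F[\Lambda]$.

The prime factors of $1-q^u$ have the form $1-cq^{u_0}$, where $c\in\F^\times$ and $u_0$ is a primitive vector of $\Lambda$ on the line $\Q u$. For $\eta\neq\pm1$, no $\eta w_j$ is a rational multiple of any $w_l$. Hence $D$ is coprime to every other denominator, and so $D$ divides $P_1$. The expansion of $P_1/D$ is then finite, a contradiction.
\end{proof}

For every totally real field, this proves $\mu=0$ before the norm is applied.

\begin{cor}
Let $V=F$ be totally real and $L=\cO_F$. Write $L_p^\times=\Delta\times\Gamma$, where $\Gamma$ is pro-$p$ and $\Delta$ has order prime to $p$. Let $\theta:\Delta\to\F^\times$ be a character for which $g\not\equiv0\pmod p$. Then the measure $U\mapsto\sum_\eta\theta(\eta)\bar\nu(\eta U)$ on $\Gamma$ is nonzero.
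\end{cor}
\begin{proof}
If $\eta F\cap F\ne0$, then $\eta$ is a root of unity in $F$, so $\eta=\pm1$. Apply the proposition to $\theta^{-1}$.
\end{proof}

\section{Projections of measures}
\subsection{Linear projections}
The following is essentially the result of \cite{Bab,Mo}. We include a proof of the form that we need.

\begin{lem}[Baba\u{\i}cev, Monsky]\label{L:Monsky}
Let $\lambda$ be a nonzero $\F$-valued measure on $M\cong\Z_p^r$. There are nonzero elements $R_1,\dots,R_s\in M$ such that $m_*\lambda\neq0$ for every linear form $m:M\to\Z_p$ with $m(R_1)\cdots m(R_s)\ne0$.
\end{lem}
\begin{proof}
Suppose not. Then the forms $m$ with $m_*\lambda=0$ are not covered by finitely many hyperplanes. Choose a sequence $(m_h)$ of them, each outside the span of any $r-1$ or fewer of its predecessors. Every proper subspace then contains only finitely many $m_h$.

We claim that any sequence with this last property has a subsequence whose coordinates $\delta_{1,h},\dots,\delta_{r,h}$, in a suitable basis of the dual module $M^\vee$, are nonzero and satisfy
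\[
 \delta_{j+1,h}/\delta_{j,h}\longrightarrow0\qquad(1\le j<r).
\]
Write $m_h=p^{c_h}m'_h$ with $m'_h$ primitive. Pass to a subsequence on which $m'_h$ converges, and take the limit as the first basis vector. If $r>1$, apply induction on $r$ to the images of the $m_h$ in the quotient by this vector, and lift the resulting basis. Then $p^{-c_h}\delta_{1,h}\to1$ and $p^{-c_h}\delta_{2,h}\to0$, which proves the claim.

Let $b_1,\dots,b_r$ be the dual basis of $M$, and write $\lambda$ as a power series in $X_j=q^{b_j}-1$. The push-forward by $m_h$ is obtained by substituting $X_j=(1+T)^{\delta_{j,h}}-1$. In characteristic $p$, this series has $T$-adic order $o_j=|\delta_{j,h}|_p^{-1}$. Thus $o_{j+1}/o_j\to\infty$.

Among the monomials occurring in $\lambda$, let $X^\beta$ be the one with $\beta_r$ minimal, then $\beta_{r-1}$ minimal, and so on. If $X^\gamma$ is another, and $j$ is the largest index with $\gamma_j\ne\beta_j$, then
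\[
 \sum_l(\gamma_l-\beta_l)o_l\ \ge\ o_j-\sum_{l<j}\beta_lo_l .
\]
For large $h$ the right side is positive for every $j$. So $X^\beta$ is the only monomial of least order after the substitution, and $(m_h)_*\lambda\ne0$. This is a contradiction.
\end{proof}

\subsection{Polynomial families}
Let $M$ be a finitely generated $\Z_p$-submodule of $\Z_p[a_1,\dots,a_r]$. Let $Y$ be a profinite set with an $\F$-valued measure $\lambda$, and let $\Phi:Y\to M$ be continuous. Each $a\in\Z_p^r$ gives a map $\Phi_a:Y\to\Z_p$, defined by $\Phi_a(x)=\Phi(x)(a)$. For $K\subset M$ and $\eta\in W$, put
\[
 Y_\eta(K)=\{x\in Y:\eta\Phi(x)\in K\}.
\]

\begin{prop}\label{P:family}
Suppose there is a compact set $K\subset M$ such that every $Y_\eta(K)$ is open and
\begin{equation}\label{E:criterion}
 \sum_{\eta\in W}\eta^{-i}\lambda(Y_\eta(K))\neq0 .
\end{equation}
Then there are nonzero $R_1,\dots,R_s\in M$ such that $e_i(\Phi_a)_*\lambda\ne0$ whenever $R_1(a)\cdots R_s(a)\neq0$.
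\end{prop}
\begin{proof}
The sets $\eta\Phi(Y\setminus Y_\eta(K))$ are compact and disjoint from $K$. Choose a compact open $K'\supset K$ that avoids all of them. Then $Y_\eta(K')=Y_\eta(K)$, so $(e_i\Phi_*\lambda)(K')$ is the sum (\ref{E:criterion}). Hence $e_i\Phi_*\lambda\ne0$. Evaluation at $a$ is a linear form on $M$, and it pushes $e_i\Phi_*\lambda$ forward to $e_i(\Phi_a)_*\lambda$. Now apply Lemma \ref{L:Monsky}.
\end{proof}

In our applications the fibres of $\Phi_a$ are hypersurfaces. The relevant fibres of $\Phi$ are finite, and so (\ref{E:criterion}) can be checked by Proposition \ref{P:Sinnott}.

\subsection{Shintani zeta functions}
Let $L=\Z^n$, let $C$ have dimension $n$, and assume the vanishing hypothesis. For a form $N\in\Z_p[x_1,\dots,x_n]$ of degree $n$, let $\nu_{f,C,N}$ be the restriction of $N_*\nu_{f,C}$ to $\Z_p^\times$. For $N$ as in Theorem \ref{T:moments}, its branches interpolate $\zeta(f,C,N;s)$ with the terms $p\mid N(v)$ removed.

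\begin{thm}\label{T:cones}
Suppose that $f(v)+(-1)^{n(i+1)}f(-v)$ is not identically zero modulo $p$. Then there are finitely many hyperplanes in the space of forms of degree $n$ such that
\[
 \mu_i(\nu_{f,C,N})=0
\]
for every $N$ outside them that takes a unit value on $\Z_p^n$.
\end{thm}
\begin{proof}
We may fix $N$ modulo $p$. This fixes the nonempty compact open set $Y=\{x\in\Z_p^n:N(x)\in\Z_p^\times\}$. Let $a$ be the vector of coefficients of a general form $N_a$, let $M$ be the module of linear forms in $a$, and put $\Phi(x)(a)=N_a(x)$. The coefficients of $\Phi(x)$ are the monomials of degree $n$ in $x$. Therefore, for $x,y\in Y$ and $\eta\in W$, we have $\eta\Phi(x)=\Phi(y)$ if and only if $y=zx$ with $z\in W$ and $z^n=\eta$.

Let $U\subset Y$ be a coset of $p^m\Z_p^n$ with $m\ge1$, and take $K=\Phi(U)$. Then $Y_\eta(K)$ is the disjoint union of the sets $z^{-1}U$ with $z^n=\eta$. For $\lambda=\bar\nu_{f,C}|_Y$, the sum (\ref{E:criterion}) becomes
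\begin{equation}\label{E:scalar}
 \Big(\sum_{z\in W}z^{-ni}z_*\bar\nu_{f,C}\Big)(U).
\end{equation}
The elements of $W$ other than $\pm1$ are irrational, so Proposition \ref{P:Sinnott} applies with $\Delta=W$ and $\theta(z)=z^{-ni}$. It shows that (\ref{E:scalar}) is nonzero for some $U$. The theorem follows from Proposition \ref{P:family} and Lemma \ref{L:branch}, since the $R_j$ are linear.
\end{proof}

The products of $n$ linear forms make up an irreducible variety that lies in no hyperplane. So the exceptions are contained in a proper closed subset of this variety.

\section{The Shintani cocycle}
\subsection{The cocycle on units}
Let $F$ be a totally real field of degree $n\ge2$, with embeddings $\tau_1,\dots,\tau_n$ and norm $N$. Let $\cO\subset F$ be an order with an ideal $\fc$ of index $2$. We take $L=\cO$ and use the test function $\xi$ that equals $1$ on $\fc$ and $-1$ elsewhere. Every unit $u$ is congruent to $1$ modulo $\fc$, so
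\[
 \xi(ux)=\xi(x),\qquad \xi(x+u)=-\xi(x).
\]
In particular, the vanishing hypothesis holds for every cone generated by units. Put
\[
 E=\{u\in\cO^\times:N(u)=1,\ \tau_n(u)>0\}.
\]
This group is free of rank $n-1$. It contains the group $E_+$ of totally positive units, with index a power of $2$.

Let $Q\in F\otimes\R$ have coordinates $(0,\dots,0,1)$ under $(\tau_1,\dots,\tau_n)$. It lies on no rational hyperplane. For linearly independent $u_1,\dots,u_n\in E$, put
\[
 C_Q(u_1,\dots,u_n)=\{x:\ x+tQ\in C^o(u_1,\dots,u_n)\text{ for all small }t>0\}.
\]
This is the open cone together with some of its open faces, possibly including $\{0\}$. Which faces occur depends only on the signs of the coordinates of $Q$ in the basis $u_1,\dots,u_n$. Let $\nu_{\xi,C_Q}$ be the sum of the measures of these pieces. Fix an orientation of $F\otimes\R$, and define
\[
 \Psi(u_1,\dots,u_n)=\sign\det(u_1,\dots,u_n)\cdot\nu_{\xi,C_Q(u_1,\dots,u_n)} ,
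\]
with $\Psi=0$ on linearly dependent tuples.

\begin{prop}[cf.\ \cite{CDG}]
The map $\Psi$ is a homogeneous $(n-1)$-cocycle on $E$ with values in $\Z_p[[L_p]]$.
\end{prop}
\begin{proof}
Equivariance holds because $E$ preserves $\xi$, the orientation and the ray through $Q$. For the cocycle relation, we may assume that $u_0,\dots,u_n$ span $F$. The numbers $\gamma_j=(-1)^j\det(u_0,\dots,\widehat{u_j},\dots,u_n)$ then give the unique linear relation among them, up to scaling.

Let $y=\sum c_ju_j$ lie on no hyperplane spanned by some of the $u_j$. The real numbers $s$ with $c_j+s\gamma_j\ge0$ for all $j$ form an interval, which is either empty or of positive length. Its endpoints correspond to the indices $j$ with $\gamma_j\ne0$ and $y\in C^o(u_0,\dots,\widehat{u_j},\dots,u_n)$. A left endpoint has $\gamma_j>0$ and a right endpoint has $\gamma_j<0$. So the sum of $\sign\gamma_j$ over these indices is zero if the $\gamma_j$ take both signs. Otherwise it is, up to sign, the characteristic function of $\sum\R_{\ge0}u_j$ at $y$. In that case this cone is invariant under translation by any $u_l$ with $\gamma_l\ne0$.

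Now take $y=x+tQ$. In both cases the formal series representing $\sum_j(-1)^j\Psi(u_0,\dots,\widehat{u_j},\dots,u_n)$ is killed by some $1+q^{u_l}$. Clearing denominators shows that the same holds for the measure, which is therefore zero.
\end{proof}

\subsection{Partial zeta functions}
The smoothed zeta function of the principal class of $\cO$ is
\[
 Z(\cO,s)=-\sum_{x}\frac{\xi(x)}{N(x)^s},
\]
where $x$ runs over the totally positive elements of $\cO$ with $p\nmid N(x)$, modulo $E_+$. If $\cO$ is maximal, then
\begin{equation}\label{E:smoothed}
 Z(\cO,s)=\zeta^*([1],s)-2^{1-s}\zeta^*([\fc^{-1}],s),
\end{equation}
where $\zeta^*$ is the sum over the ideals prime to $p$ in a narrow ideal class.

Push $\Psi$ forward along $N$ and restrict to $\Z_p^\times$. The result is a cocycle with trivial coefficients. It defines a homomorphism $\psi$ from $H_{n-1}(E,\Z)=\bigwedge^{n-1}E\cong\Z$ to the measures on $\Z_p^\times$, given by
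\begin{equation}\label{E:psi}
 \psi(u_1\wedge\dots\wedge u_{n-1})=\sum_{\sigma\in S_{n-1}}\sign(\sigma)\,\big(N_*\Psi(v_{\sigma,0},\dots,v_{\sigma,n-1})\big)\big|_{\Z_p^\times}.
\end{equation}
Here $v_{\sigma,j}=u_{\sigma(1)}\cdots u_{\sigma(j)}$, with $v_{\sigma,0}=1$.

\begin{prop}\label{P:zeta}
There is a $\Z_p$-valued measure $\nu_\cO$ on $\Z_p^\times$ with $\int y^k\,d\nu_\cO=Z(\cO,-k)$ for all $k\geq0$. Every value of $\psi$ lies in $\Z_p\,\nu_\cO$.
\end{prop}
\begin{proof}
Let $u_1,\dots,u_{n-1}$ be a basis of $E_+$. Give the cone $C_Q(v_{\sigma,0},\dots,v_{\sigma,n-1})$ the weight $\sign(\sigma)\sign\det(v_{\sigma,0},\dots,v_{\sigma,n-1})$. Diaz y Diaz and Friedman \cite[Theorem 1]{DF} proved that, up to one overall sign, these cones form a signed fundamental domain. This means that each $E_+$-orbit of totally positive vectors meets them in finitely many points, of total weight $1$. By Theorem \ref{T:moments}, we may take $\nu_\cO=\pm\psi(u_1\wedge\dots\wedge u_{n-1})$. The last assertion holds because $[E:E_+]$ is prime to $p$.
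\end{proof}

\section{$p$-adic $L$-functions}
Call $a=(a_1,\dots,a_n)\in(2\Z)^n$ \emph{admissible} if $a_{j+1}-a_j\geq4$ for all $j$. Put
\[
 P_a(X)=\prod_{j=1}^n(X-a_j)+(-1)^n,\qquad \cO_a=\Z[X]/(P_a),
\]
and let $\alpha$ be the image of $X$.

The polynomial $P_a$ changes sign between $a_j-\frac12$ and $a_j+\frac12$, so it has a real root $\alpha_j$ in each of these intervals. A proper monic factor over $\Z$ would miss some $\alpha_j$, and its value at $a_j$ would exceed $1$ in absolute value. But this value divides $P_a(a_j)=\pm1$. Hence $\cO_a$ is an order in a totally real field of degree $n$. We number the embeddings by $\tau_j(\alpha)=\alpha_j$. Since $P_a(1)$ is even, we may take $\fc=(2,\alpha-1)$.

Our main theorem is the following.

\begin{thm}\label{T:main}
For every $n\ge2$ and every odd prime $p$, there is a nonzero polynomial $R\in\Z[a_1,\dots,a_n]$ such that
\[
 \mu_i(\nu_{\cO_a})=0
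\]
for every admissible $a$ with $R(a)\neq0$ and every $i$ with $n(i+1)$ even.
\end{thm}

In particular, only $O(H^{n-1})$ of the $\asymp H^n$ admissible points with $\max|a_j|\le H$ are exceptional. The parity condition is forced. If $n$ is odd, a narrow class group has no totally odd character, so for a maximal order the branches with $i$ even vanish identically.

We need two lemmas on the norm forms that occur. For $\sigma\in S_{n-1}$, put $b_j=a_{\sigma(j)}$ for $j<n$, and $b_n=a_n$. Treating the $a_j$ as indeterminates, define
\[
 \Phi_\sigma(x_0,\dots,x_{n-1})=N\Big(\sum_{j=0}^{n-1}x_j(\alpha-b_1)\cdots(\alpha-b_j)\Big)\in\Z[x,a].
\]

\begin{lem}\label{L:leading}
As a polynomial in $a$, $\Phi_\sigma(x)$ has degree $n(n-1)/2$. Its leading homogeneous part is $x_0\cdots x_{n-1}\prod_{l<j}(b_j-b_l)$. The next homogeneous part is the leading one multiplied by
\begin{equation}\label{E:cycle}
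 \sum_{j=1}^{n-1}\frac{x_{j-1}/x_j}{b_{j+1}-b_j}+(-1)^{n+1}\,\frac{x_{n-1}/x_0}{b_1-b_n}.
\end{equation}
\end{lem}
\begin{proof}
Fix real $x$, and let $b=sc$ with distinct real $c_1,\dots,c_n$ and $s\to\infty$. The roots of $P_a$ are
\[
 \beta_j=b_j+\frac{(-1)^{n+1}}{\prod_{l\ne j}(b_j-b_l)}\big(1+O(s^{-n})\big).
\]
Let $G(X)=\sum_hx_h(X-b_1)\cdots(X-b_h)$. In $G(\beta_j)$, a term with $h\ge j$ contains the factor $\beta_j-b_j$, and is therefore $O(s^{h-n})$. It follows that
\begin{align*}
 G(\beta_1)&=x_0+(-1)^{n+1}\frac{x_{n-1}}{b_1-b_n}+O(s^{-2}),\\
 G(\beta_j)&=\prod_{l<j}(b_j-b_l)\cdot\Big(x_{j-1}+\frac{x_{j-2}}{b_j-b_{j-1}}+O(s^{-2})\Big)\qquad(j\ge2).
\end{align*}
The product of these $n$ expressions is $\Phi_\sigma(x)$.
\end{proof}

Put $U_0=(1,p,\dots,p)+p^2\Z_p^n$.

\begin{lem}\label{L:fibres}
Let $y\in U_0$, $x\in\Z_p^n$ and $\eta\in W$. Suppose that $\eta\Phi_\sigma(x)=\Phi_{\mathrm{id}}(y)$ in $\Z_p[a]$. Then $\sigma=\mathrm{id}$, and there is $z\in W$ with $z^n=\eta$ such that either $y=zx$, or $n=2$ and $y=z(x_1,x_0)$.
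\end{lem}
\begin{proof}
Comparing leading parts gives
\begin{equation}\label{E:product}
 \eta\,x_0\cdots x_{n-1}=\pm\, y_0\cdots y_{n-1},
\end{equation}
so no $x_j$ is zero. If $n=2$, then $\sigma=\mathrm{id}$ and
\[
 \Phi_{\mathrm{id}}(x)=x_0^2+(a_2-a_1)x_0x_1+x_1^2 .
\]
Hence $x_0/x_1+x_1/x_0=y_0/y_1+y_1/y_0$, and $y$ is proportional to $x$ or to $(x_1,x_0)$.

Let $n\ge3$. The functions $1/(a_j-a_l)$ with $l<j$ are linearly independent. So (\ref{E:cycle}) determines the unoriented cycle $(\sigma(1),\dots,\sigma(n-1),n)$ and the coefficient on each of its edges. It follows that either $\sigma=\mathrm{id}$, or $\sigma(j)=n-j$ for all $j<n$. In the first case $y$ is proportional to $x$.

In the second case, comparing coefficients gives
\[
 \frac{x_{j-1}}{x_j}=-\frac{y_{n-j-2}}{y_{n-j-1}}\quad(1\le j\le n-2),\qquad \frac{x_{n-2}}{x_{n-1}}=\pm\frac{y_{n-1}}{y_0}.
\]
Thus the $x_j$ have a common valuation $m$, except that $x_{n-2}$ has valuation $m+1$. Equation (\ref{E:product}) then says $nm+1=n-1$, which is impossible for $n\ge3$.

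For every $n$, the factor of proportionality $z\in\Q_p$ satisfies $z^n=\eta$ by homogeneity. It is therefore a root of unity, and lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $a$ be admissible, and put $\varepsilon_j=\alpha-a_j$ for $j<n$. Then $N(\varepsilon_j)=(-1)^nP_a(a_j)=1$ and $\tau_n(\varepsilon_j)>0$, so $\varepsilon_j\in E$. By Proposition \ref{P:zeta}, it suffices to prove the theorem with $\nu_{\cO_a}$ replaced by
\[
 \psi_a=\psi(\varepsilon_1\wedge\dots\wedge\varepsilon_{n-1}).
\]

The vectors $v_{\sigma,j}=\varepsilon_{\sigma(1)}\cdots\varepsilon_{\sigma(j)}$ in (\ref{E:psi}) are monic polynomials in $\alpha$ of degrees $j=0,\dots,n-1$. For each $\sigma$ they form a $\Z$-basis of $\cO_a$. All these bases have the same orientation, which we take to be positive. In the corresponding coordinates, the open cone is the positive orthant $C$, the norm is $\Phi_\sigma(x)(a)$, and $\xi$ is the function
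\[
 f(x)=(-1)^{x_0+\dots+x_{n-1}} .
\]
So $\Psi(v_{\sigma,0},\dots,v_{\sigma,n-1})$ becomes a measure $\nu_\sigma$ on $\Z_p^n$, equal to $\nu_{f,C}$ plus the measures of certain faces of $C$. These extra terms are supported on the coordinate hyperplanes.

Divide the admissible $a$ into finitely many classes, according to $a\bmod p$ and the faces that occur for each $\sigma$. Fix one class and one $i$ with $n(i+1)$ even. Within the class, the measures $\nu_\sigma$ and the sets
\[
 \Omega_\sigma=\{x\in\Z_p^n:\Phi_\sigma(x)(a)\in\Z_p^\times\}
\]
do not depend on $a$. Let $Y$ be the disjoint union of the $\Omega_\sigma$. On $\Omega_\sigma$, put $\lambda=\sign(\sigma)\bar\nu_\sigma$ and $\Phi=\Phi_\sigma$. The map $\Phi$ takes values in the module $M$ of polynomials in $a$ of degree at most $n(n-1)/2$. By (\ref{E:psi}),
\[
 \bar\psi_a=(\Phi_a)_*\lambda
\]
for every $a$ in the class.

We check the hypothesis of Proposition \ref{P:family}. Since $N(1)=1$, we have $U_0\subset\Omega_{\mathrm{id}}$. Let $U\subset U_0$ be a coset of $p^m\Z_p^n$, and take $K=\Phi_{\mathrm{id}}(U)$. If $n\ge3$, Lemma \ref{L:fibres} shows that $Y_\eta(K)$ is the disjoint union of the sets $z^{-1}U\subset\Omega_{\mathrm{id}}$ with $z^n=\eta$. These sets are open and miss the coordinate hyperplanes. So the sum (\ref{E:criterion}) equals (\ref{E:scalar}). If $n=2$, we must add the images of these sets under exchange of the two coordinates. The images are disjoint from the original sets, and $\nu_{f,C}$ is invariant under the exchange. So the sum is twice (\ref{E:scalar}).

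Since $f$ is an even function and $n(i+1)$ is even, the function $g$ of Proposition \ref{P:Sinnott} is $2f$, which is nonzero modulo $p$. Hence (\ref{E:scalar}) is nonzero for some $U\subset U_0$. Proposition \ref{P:family} and Lemma \ref{L:branch} now give a nonzero polynomial over $\Z_p$ such that $\mu_i(\psi_a)=0$ for all $a$ in the class outside its zero set.

Take the product of these polynomials over all classes and all $i$. Expand its coefficients in a $\Q$-basis of their span. An integer zero of the product is a zero of every component, so we may take for $R$ any nonzero component, cleared of denominators.
\end{proof}

\begin{cor}
Fix an odd prime $p$. For all but finitely many even $t\geq4$, the order $\cO=\Z[\varepsilon]$ with $\varepsilon^2-t\varepsilon+1=0$ satisfies $\mu_i(\nu_\cO)=0$ for every $i$.
\end{cor}
\begin{proof}
This order is $\cO_{(c,c+t)}$ for every even $c$. Since $R\ne0$, there are only finitely many $t$ such that $R(c,c+t)=0$ for all even $c$.
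\end{proof}

Every real quadratic field contains infinitely many such units $\varepsilon$, so the corollary applies to infinitely many orders in each of them.

\begin{cor}\label{C:characters}
Let $a$ and $i$ be as in Theorem \ref{T:main}. Suppose that $\cO_a$ is maximal and that its narrow class number $h^+$ is prime to $p$. Then there is a character $\chi$ of the narrow class group such that the Deligne--Ribet $p$-adic $L$-function $L_p(s,\chi\omega^{i+1})$ has $\mu$-invariant zero.
\end{cor}
\begin{proof}
Write $L^*$ for a Hecke $L$-function without its Euler factors above $p$. By (\ref{E:smoothed}),
\[
 h^+Z(\cO_a,s)=\sum_\chi\big(1-\chi(\fc)2^{1-s}\big)L^*(s,\chi).
\]
By \cite{CN,DR}, the values of each summand at $s=-k$, for $k\equiv i\pmod{p-1}$, are interpolated by an integral Iwasawa series. The sum has $\mu$-invariant zero, so some summand does too. The smoothing factor has $\mu$-invariant zero because $\ell(2)\neq0$, and the remaining factor is $L_p(s,\chi\omega^{i+1})$.
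\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} N. C. Ankeny, R. Brauer and S. Chowla, \emph{A note on the class-numbers of algebraic number fields}, Amer. J. Math. \textbf{78} (1956), 51--61.
\bibitem{Bab} V. A. Baba\u{\i}cev, \emph{On the linear nature of the behavior of Iwasawa's $\mu$ invariant}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 691--703.
\bibitem{Bar} D. Barsky, \emph{Fonctions z\^eta $p$-adiques d'une classe de rayon des corps de nombres totalement r\'eels}, Groupe d'\'etude d'analyse ultram\'etrique \textbf{5} (1977/78), exp.~16.
\bibitem{Bi} A. Bir\'o, \emph{Yokoi's conjecture}, Acta Arith. \textbf{106} (2003), 85--104.
\bibitem{CN} P. Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{51} (1979), 29--59.
\bibitem{CDG} P. Charollois, S. Dasgupta and M. Greenberg, \emph{Integral Eisenstein cocycles on $\GL_n$, II: Shintani's method}, Comment. Math. Helv. \textbf{90} (2015), 435--477.
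\bibitem{DR} P. Deligne and K. Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.
\bibitem{DF} F. Diaz y Diaz and E. Friedman, \emph{Signed fundamental domains for totally real number fields}, Proc. Lond. Math. Soc. \textbf{108} (2014), 965--988.
\bibitem{FW} B. Ferrero and L. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. \textbf{109} (1979), 377--395.
\bibitem{Gi} R. Gillard, \emph{Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions ab\'eliennes}, J. Reine Angew. Math. \textbf{358} (1985), 76--91.
\bibitem{Hida} H. Hida, \emph{The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions}, Ann. of Math. \textbf{172} (2010), 41--137.
\bibitem{Hill} R. Hill, \emph{Shintani cocycles on $\GL_n$}, Bull. Lond. Math. Soc. \textbf{39} (2007), 993--1004.
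\bibitem{Mo} P. Monsky, \emph{Some invariants of $\Z_p^d$-extensions}, Math. Ann. \textbf{255} (1981), 229--233.
\bibitem{Sh} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 393--417.
\bibitem{Si} W. Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984), 273--282.
\bibitem{St} G. A. Steele, \emph{The $p$-adic Shintani cocycle}, arXiv preprint, September 2012; Math. Res. Lett. \textbf{21} (2014), 403--422.
\end{thebibliography}
\end{document}
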